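\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\let\pa=\partial
\let\eps=\varepsilon
\let\na=\nabla
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\ee{\mathrm e}
\def\dd{\mathfrak d}
\def\bU{\bar U}
\def\cV{\check V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The Oberbeck-Boussinesq approximation for large data]
{The Oberbeck-Boussinesq approximation for large data and large potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the Oberbeck-Boussinesq approximation for viscous heat conducting perfect gases in $\R^d$, $d\geq2$, with no smallness condition on the ill-prepared data or on the potential. If the Boussinesq system has a solution with critical regularity on $[0,T)$, $T\leq\infty$, then so does the compressible system for small Mach number $\eps$. Up to an error that vanishes in the critical norm, the compressible solution is the sum of the Boussinesq solution and of a damped acoustic wave. For $d\geq3$, the incompressible modes converge at the optimal rate $O(\eps)$, with the loss of one derivative. For finite energy data and $d=2,3$, we also obtain global existence and convergence uniformly on $\R^+$ for time independent potentials of any size, including Newtonian gravity if $d=3$. In dimension two, these global results are unconditional.
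\end{abstract}
\maketitle

\section{Introduction}

A slightly compressible gas that is weakly stratified by an external potential is usually modelled by the \emph{Oberbeck-Boussinesq approximation}: an incompressible flow, driven by a buoyancy force which depends on the temperature. Danchin and He \cite{DH} justified this model in critical spaces, for all time, when the data are small and the potential is small and decays in time. The present paper removes these restrictions and finds the exact rate of convergence.

\subsection{Formal derivation}
With Mach number $\eps$ and Froude number $\sqrt\eps$, the density $\rho$, velocity $u$ and temperature $\cT$ of a perfect gas in a potential $V$ obey, in $\R^+\times\R^d$,
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\\
&\rho(\pa_tu+u\cdot\na u)-\dv\tau+\eps^{-2}\na(\rho\cT)=\eps^{-1}\rho\na V,\\
&\rho(\pa_t\cT+u\cdot\na\cT)+\rho\cT\dv u-\kappa\Delta\cT=\eps^2\,\tau:\na u.
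\end{aligned}\right.
\end{equation}
Here $\tau=\mu(\na u+{}^t\na u)+\lambda\dv u\,\Id$, and the constants $\mu$, $\nu:=\lambda+2\mu$ and $\kappa$ are positive. We write $\cA u:=\dv\tau$. In terms of $\rho=1+\eps a$ and $\cT=1+\eps\theta$, this is the system studied in \cite{DH}.

We measure the density from the hydrostatic profile $\ee^{\eps V}$, and we replace the temperature by the fluctuation of the total energy. Our unknown is thus $U=(b,u,e)$, with
\begin{equation}\label{unknown}
\rho=\ee^{\eps V}+\eps b,\qquad e:=\rho\Bigl(\theta+\frac\eps2|u|^2\Bigr).
\end{equation}
Set $\cV:=\eps^{-1}(\ee^{\eps V}-1)-V$ and $k:=\eps a/\rho$, so that $a=b+V+\cV$ and $\theta=e-ke-\eps|u|^2/2$. The balance laws of momentum and total energy read
\begin{equation}\label{balance}
\begin{aligned}
&\rho(\pa_tu+u\cdot\na u)+\eps^{-1}\na(b+\rho\theta)-\cA u=b\na V,\\
&\pa_te+\eps^{-1}\dv u+\dv\bigl((e+a+\rho\theta)u\bigr)=\kappa\Delta\theta+\eps\dv(\tau u)+\rho u\cdot\na V.
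\end{aligned}
\end{equation}
Hence \eqref{NSF} becomes
\begin{equation}\label{S}
\pa_tU+\eps^{-1}LU+\cD U=N^\eps(U,V):=N(U,V)-(\pa_tV,0,0)+M.
\end{equation}
The linear operators are $LU:=(\dv u,\na(b+e),\dv u)$ and $\cD U:=-(0,\cA u,\kappa\Delta e)$. The quadratic part is
\begin{equation}\label{N}
\begin{aligned}
N_1&=-\dv((b+V)u),\\
N_2&=-u\cdot\na u+(b+V)\na(b+e)+b\na V+\tfrac12\na|u|^2,\\
N_3&=-\dv((2e+b+V)u)+u\cdot\na V,
\end{aligned}
\end{equation}
and the remainder, which is formally of order $\eps$, is
\begin{equation}\label{M}
\begin{aligned}
M_1&=-\dv(\cV u)-(\ee^{\eps V}-1)\pa_tV,\\
M_2&=(\cV-ka)\na(b+e)-kb\na V+\tfrac12|u|^2\na\log\rho-k\cA u,\\
M_3&=-\dv(\cV u)+\eps au\cdot\na V+\tfrac\eps2\dv(\rho|u|^2u)-\kappa\Delta(ke)+\eps\dv\bigl(\tau u-\tfrac\kappa2\na|u|^2\bigr).
\end{aligned}
\end{equation}

Let $\cP$ be the Leray projector and $\cQ:=\Id-\cP$. The operator $L$ is skew-adjoint, and the orthogonal projector onto its kernel is
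$$\pi_0U=\Bigl(\frac{b-e}2,\cP u,\frac{e-b}2\Bigr).$$
The other modes are acoustic waves with speed $\sqrt2/\eps$. If they are discarded, then $\pi_0U$ is expected to tend to $\bU=(-\Theta/\sqrt2,v,\Theta/\sqrt2)$, where $(\Theta,v)$ solves the \emph{Boussinesq system}
\begin{equation}\label{B}
\left\{\begin{aligned}
&\pa_t\Theta+v\cdot\na\Theta-\tfrac\kappa2\Delta\Theta=\tfrac1{\sqrt2}(\pa_tV+v\cdot\na V),\\
&\pa_tv+v\cdot\na v-\mu\Delta v+\na\Pi=-\tfrac1{\sqrt2}\Theta\na V,\qquad\dv v=0.
\end{aligned}\right.
\end{equation}
Equivalently, $\pa_t\bU+\pi_0\cD\bU=\pi_0\bigl(N(\bU,V)-(\pa_tV,0,0)\bigr)$.

\subsection{Some related works}
For weak solutions, the approximation was justified by Feireisl and Novotn\'y \cite{FN} and, in unbounded domains, by Feireisl and Schonbek \cite{FS}. These works allow large data and stationary potentials. They rely on compactness, so that convergence holds along subsequences and without a rate.

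The closest work to ours is \cite{DH}, where $d=3$. There, the data are small in critical norms and $\na V$ is small in a space that is $L^2$ in time over $\R^+$, which excludes stationary potentials. At critical regularity, the incompressible modes are shown to converge at rates $\eps^\alpha$ with $\alpha<1/4$, in $L^p$ type norms below the critical scaling. Large data are mentioned in \cite{DH} as a question for future work.

More is known for \emph{barotropic} flows.
\begin{itemize}
\item The use of dispersion goes back to \cite{DG} for weak solutions and to \cite{D2} in critical spaces. Fujii \cite{Fu} obtained global solutions for large critical data, whenever the incompressible solution is global and $\eps$ is small.
\item Convergence of $\cP u$ in the $L^2$ based critical norm is due to Ogino for small data (see the account in \cite{LLLY}). It is proved in \cite{LLLY} for large data under fast rotation.
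\item Deguchi \cite{De} proved all-time convergence in $\R^3$ for a \emph{small} stationary force, not necessarily a gradient, and small perturbations of the steady flow. See \cite{NWZZ} for capillary fluids.
\end{itemize}
Related limits in critical spaces are studied in \cite{LL} for a two-fluid model, and in \cite{LNW} for small flows with transported potential temperature. We are not aware of a large data result in critical spaces for the limit from \eqref{NSF} to \eqref{B}, nor of an all-time result for strong solutions with a large stationary potential.

\subsection{Aim of the paper}
We want to show that the approximation is valid for as long as the limit system has a solution, whatever the size of the data and of the potential, and that the error is small in the very norm in which the solutions are constructed.

Dimension two requires some care, because the ideal gas system is then ill-posed in critical spaces when written in terms of the temperature \cite{IO}. Chikami and Danchin \cite{CD} observed, for the local theory, that the total energy is a better unknown. This is the reason for \eqref{unknown}, and it allows us to treat all dimensions at once.

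The results are stated in Section \ref{s:results}. Section \ref{s:large} deals with large data and rates, and Section \ref{s:stat} with stationary potentials. The Appendix contains product laws, uniqueness, and propagation of regularity.

\section{Results}\label{s:results}

Throughout, $n:=d/2$ and $0<\eps\leq1$. We write $f_j:=\dot\Delta_jf$ for the homogeneous Littlewood-Paley blocks (see \cite{BCD}), $\|\cdot\|$ for the $L^2$ norm, and
$$B^s:=\dot B^s_{2,1}(\R^d),\qquad B^s_r:=\dot B^s_{2,r}(\R^d).$$
We denote by $f^{\leq A}$ and $f^{>A}$ the sharp Fourier truncations of $f$ to $\{|\xi|\leq A\}$ and $\{|\xi|>A\}$. We set $f^\ell:=f^{\leq1/\eps}$ and $f^h:=f^{>1/\eps}$. With $\omega_j:=1+\eps2^j$, define
\begin{align*}
\|U\|_X&:=\sum_{j}2^{j(n-1)}\bigl(\omega_j\|b_j\|+\|u_j\|+\omega_j^{-1}\|e_j\|\bigr),\\
\|U\|_D&:=\sum_{j}2^{j(n+1)}\bigl(\omega_j^{-1}\|b_j\|+\|u_j\|+\omega_j^{-1}\|e_j\|\bigr).
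\end{align*}
For $0<T\leq\infty$, let $E_T$ be the space of continuous functions from $[0,T)$ to $X$ such that
$$\|U\|_{E_T}:=\|U\|_{\tilde L^\infty_T(X)}+\|U\|_{L^1_T(D)}<\infty.$$
As usual, the tilde means that the time norm is taken before the sum over $j$. For $d=3$ these are the hybrid norms of \cite{DH}. Potentials are measured by
$$[V]_\eps:=\eps\|V\|_{L^\infty_T(B^n)}+\|V\|_{L^2_T(B^n)}+\eps\|V\|_{L^2_T(B^{n+1})}+\|\pa_tV\|_{L^1_T(B^{n-1})}+\eps\|\pa_tV\|_{L^1_T(B^n)}.$$
Solutions of \eqref{S} are always understood to have a density bounded away from $0$. Finally, the damped acoustic wave issued from $U_0$ is
\begin{equation}\label{Z}
Z^\eps(t):=\ee^{\beta t\Delta}\ee^{-tL/\eps}(\Id-\pi_0)U_0,\qquad\beta:=\frac\nu2+\frac\kappa4\cdotp
\end{equation}

Our first statement is existence and convergence for large data.

\begin{thm}\label{th1}
Let $d\geq2$, $0<T\leq\infty$, $U_0\in B^{n-1}$ and $[V]_1<\infty$. Assume that \eqref{B} has a solution $\bU\in C_b([0,T);B^{n-1})\cap L^1_T(B^{n+1})$ with $\bU(0)=\pi_0U_0$. This is always the case if $d=2$.

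Then there are positive constants $\eps_0,\eta,C$ and a function $\gamma$ with $\lim_{\eps\to0}\gamma(\eps)=0$ such that the following holds. If $\eps\leq\eps_0$ and
$$\dd_\eps:=\|U_0^\eps-U_0^\ell\|_X+[V^\eps-V]_\eps\leq\eta,$$
then \eqref{S} with data $U_0^\eps$ and potential $V^\eps$ has a unique solution $U^\eps\in E_T$, and
\begin{equation}\label{conv}
\|U^\eps-(\bU+Z^\eps)^\ell\|_{E_T}\leq C\dd_\eps+\gamma(\eps).
\end{equation}
In particular, if $\dd_\eps\to0$ then $\cP u^\eps\to v$ in $\tilde L^\infty_T(B^{n-1})\cap L^1_T(B^{n+1})$.
\end{thm}

\begin{rmk}\label{r:fixed}
Take $V^\eps=V$ and physical data $U_0=(b_0,u_0,\theta_0)$ that are independent of $\eps$, with
\begin{equation}\label{data}
U_0\in B^{n-1},\qquad b_0\in B^n,\qquad\hbox{and, if $d=2$, }\ u_0\in B^\sigma\ \hbox{ for some }\sigma\in(0,1).
\end{equation}
Let $U_0^\eps=(b_0,u_0,e_0^\eps)$ be given by \eqref{unknown}. Then $\dd_\eps\to0$.
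\end{rmk}

Next come the rates. We set $\Theta^\eps:=(e^\eps-b^\eps)/\sqrt2$ and $q^\eps:=(e^\eps+b^\eps)/\sqrt2$.

\begin{thm}\label{th2}
In the setting of Theorem \ref{th1}, assume that $V^\eps(0)$ is bounded in $B^{n-1}_r$, and that
$$\hbox{either}\quad r=\infty,\ 0<\alpha<1,\qquad\hbox{or}\quad r=1,\ \alpha=1,\ d\geq3.$$
Then, with $C$ independent of $\eps$,
\begin{equation}\label{rate}
\bigl\|\bigl((\Theta^\eps)^\ell-\Theta,\ \cP u^\eps-v\bigr)\bigr\|_{L^\infty_T(B^{n-1-\alpha})\cap L^2_T(B^{n-\alpha})}\leq C(\eps^\alpha+I_\eps),
\end{equation}
where
$$I_\eps:=\|\pi_0(U_0^\eps-U_0)^\ell\|_{B^{n-1-\alpha}}+\|\pa_t(V^\eps-V)\|_{L^1_T(B^{n-1-\alpha})}+\|V^\eps-V\|_{L^2_T(B^{n-\alpha})}.$$
Furthermore, if $2\leq p\leq\infty$, $2<m\leq\infty$ and $\frac2m\leq(d-1)(\frac12-\frac1p)$, then
\begin{equation}\label{acoustic}
\|(q^\eps,\cQ u^\eps)^\ell\|_{\tilde L^m_T(\dot B^{\frac dp-1+\frac1m}_{p,1})}\leq C\eps^{\frac1m}.
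\end{equation}
\end{thm}

\begin{rmk}\label{r:sharp}
For the data of Remark \ref{r:fixed} we have $I_\eps\leq C\eps^\alpha$. If $\alpha=1$, one may replace $(\Theta^\eps)^\ell$ by $(\theta^\eps-b^\eps)/\sqrt2$ in \eqref{rate}. The rate $O(\eps)$ cannot be improved, even for small Schwartz data and $V=0$.
\end{rmk}

A time independent $V\in B^n\cap B^{n+1}$ is covered by Theorem \ref{th1} on every bounded interval. Our last statement reaches $T=\infty$ for such potentials. It involves the nonhomogeneous critical norm
$$\tn U:=\|U^{\leq1}\|+\|U^{>1}\|_X.$$

\begin{thm}\label{th3}
Let $d\in\{2,3\}$ and $2\mu+d\lambda\geq0$. Let $V\in B^n\cap B^{n+1}$ be independent of time. Let $U_0=(b_0,u_0,\theta_0)\in L^2$ satisfy \eqref{data}, with $\theta_0$ bounded from below. If $d=3$, assume that the solution $\bU$ of \eqref{B} with $\bU(0)=\pi_0U_0$ is global, in the sense that it belongs to $C(\R^+;B^{1/2})\cap L^1_{loc}(\R^+;B^{5/2})$.

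Then for all small enough $\eps$, System \eqref{S} with the data of Remark \ref{r:fixed} has a unique global solution $U^\eps$, belonging to $E_T$ for every finite $T$, and
\begin{equation}\label{unif}
\lim_{\eps\to0}\ \sup_{t\geq0}\ \tn{U^\eps(t)-(\bU+Z^\eps)^\ell(t)}=0.
\end{equation}
\end{thm}

Let us comment on these statements.
\begin{enumerate}
\item The small data regime of \cite{DH} corresponds to $U_0=0$, $V=0$ and $T=\infty$ in Theorem \ref{th1}. For $d\geq3$ one may pass from $e$ to $\theta$ and back within the same spaces. Theorem \ref{th2} replaces the range $\alpha<1/4$ by the optimal range $\alpha\leq1$, in $L^2$ based spaces.
\item If $d=3$ and $\phi\in C_c^\infty$, the Newtonian potential $V=|x|^{-1}*\phi$ belongs to $B^{1/2}_\infty\cap B^{5/2}$. Theorem \ref{th3} applies to it whatever the mass. So does Theorem \ref{th2}, on bounded intervals and for all $\alpha<1$.
\item For $d\geq3$, the only restriction on the size of the data is the solvability of \eqref{B}. The acoustic part $(\Id-\pi_0)U_0$ is arbitrary.
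\item We do not obtain a rate in \eqref{unif}, and we do not know whether finite energy is needed in Theorem \ref{th3}. The case $\kappa=0$ is not considered.
\end{enumerate}

The proofs go as follows. We first establish a stability estimate around any low frequency approximate solution. Theorem \ref{th1} then reduces to showing that a residual tends to $0$, which follows from averaging and dispersion. For Theorem \ref{th2} we use the acoustic equations to write each error term as $\eps$ times a time derivative, plus a term of order $\eps$. This is in the spirit of the correctors of \cite{Sc}; a similar device is applied to the Coriolis term in \cite{LLLY}. For Theorem \ref{th3} no global time integrability is available. Instead, the relative entropy (as in \cite{FN}) controls bounded frequencies for all time, and the stability estimate on intervals of length one contracts the other frequencies.

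\section{Existence and convergence for large data}\label{s:large}

Two facts will be used constantly. First, if $x=\|U\|_X$, $y=\|U\|_D$ and $z=\sqrt{xy}$, then the definitions and the Cauchy-Schwarz inequality give
\begin{equation}\label{xyz}
\begin{gathered}
\|(b,u,e^\ell)\|_{B^{n-1}}+\eps\|b\|_{B^n}\lesssim x,\qquad
\|(b^\ell,u,e^\ell)\|_{B^{n+1}}+\eps^{-1}\|e^h\|_{B^n}\lesssim y,\\
\|(b,u,e^\ell)\|_{B^n}+\eps^{-1}\|U^h\|_{B^{n-1}}\lesssim z.
\end{gathered}
\end{equation}
Second,
\begin{equation}\label{Xe}
\|(0,0,f)\|_X\lesssim\eps^{\sigma-1}\|f\|_{B^{n-2+\sigma}}\qquad\hbox{for }0\leq\sigma\leq1.
\end{equation}
The rescaling $(U,V)\mapsto\eps(U,V)(\eps^2t,\eps\,\cdot)$ turns \eqref{S} into the same system with $\eps=1$. It preserves the norms of $X$ and $E_T$ up to constants.

\subsection{The linearized system}

The following estimate is a variant of those in \cite{D1,DH}. Its proof uses the effective velocity of \cite{Ha}.

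\begin{prop}\label{p:lin}
If $\pa_tU+\eps^{-1}LU+\cD U+(\dv(wb),0,0)=F$ for some vector field $w$, then
$$\|U\|_{E_t}\lesssim\|U(0)\|_X+\int_0^t\bigl(\|F\|_X+\|w\|_{B^n}\|b\|_{B^n}+\|w\|_{B^{n+1}}\|U\|_X\bigr).$$
The same holds with $(\dv(wb))^{\leq A}$ in place of $\dv(wb)$ if $U=U^{\leq A}$.
\end{prop}

\begin{proof}
We may take $\eps=1$. The field $\cP u$ solves a heat equation. Let $\Lambda=|\na|$ and $m=\Lambda^{-1}\dv u$. When $w$ and $F$ vanish,
$$\pa_tb+\Lambda m=0,\qquad\pa_tm+\nu\Lambda^2m=\Lambda(b+e),\qquad\pa_te+\kappa\Lambda^2e+\Lambda m=0.$$

\emph{Bounded frequencies.} Let $\mathcal E=|\hat b|^2+|\hat m|^2+|\hat e|^2-2c|\xi|\,{\rm Re}(\hat b\,\overline{\hat m})$. Then
$$\tfrac12\pa_t\mathcal E=-|\xi|^2\Bigl((\nu-c)|\hat m|^2+\kappa|\hat e|^2+c|\hat b|^2+c\,{\rm Re}\bigl(\hat b\,\overline{(\hat e-\nu|\xi|\hat m)}\bigr)\Bigr).$$
On any given ball, and for $c$ small, $\mathcal E$ is equivalent to $|(\hat b,\hat m,\hat e)|^2$ and $\pa_t\mathcal E\leq-c'|\xi|^2\mathcal E$. So for any fixed $j_0$ and $j<j_0$, Duhamel's formula gives
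$$\|U_j\|_{L^\infty_tL^2}+4^j\|U_j\|_{L^1_tL^2}\lesssim\|U_j(0)\|+\int_0^t\bigl(\|F_j\|+2^j\|(wb)_j\|\bigr).$$

\emph{High frequencies.} Let $\tilde m=m-(\nu\Lambda)^{-1}b$ and $C_j=\dot\Delta_j\dv(wb)-w\cdot\na b_j$. We have
\begin{align*}
&\pa_tb_j+w\cdot\na b_j+\nu^{-1}b_j=-\Lambda\tilde m_j+F_{1,j}-C_j,\\
&\pa_t\tilde m+\nu\Lambda^2\tilde m=\Lambda e+\nu^{-1}m+\Lambda^{-1}\dv F_2+(\nu\Lambda)^{-1}(\dv(wb)-F_1).
\end{align*}
Denote by $P_j$, $Q_j$, $R_j$ the norms in $L^\infty_tL^2$ of $2^jb_j$, $\tilde m_j$, $2^{-j}e_j$, plus the norms in $L^1_tL^2$ of $2^jb_j$, $4^j\tilde m_j$, $2^je_j$ respectively. For $j\geq0$, energy estimates yield
$$P_j\lesssim S_j+Q_j,\qquad Q_j\lesssim S_j+R_j+\|m_j\|_{L^1_tL^2},\qquad R_j\lesssim S_j+\|m_j\|_{L^1_tL^2},$$
where
\begin{multline}\label{Sj}
S_j=\|(2^jb_j,u_j,2^{-j}e_j)(0)\|\\
+\int_0^t\bigl(\|(2^jF_{1,j},F_{2,j},2^{-j}F_{3,j})\|+\|(wb)_j\|+2^j\|C_j\|+2^j\|\dv w\|_{L^\infty}\|b_j\|\bigr).
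\end{multline}
Since $\|m_j\|_{L^1_tL^2}\lesssim4^{-j}(P_j+Q_j)$, we get $P_j+Q_j+R_j\lesssim S_j$ for $j\geq j_0$, if $j_0$ is large enough.

It remains to multiply by $2^{j(n-1)}$, sum over $j$, and use \eqref{P1} and \eqref{com}. The truncation $(\cdot)^{\leq A}$ is an orthogonal projector that commutes with $\dot\Delta_j$, so it does not affect these estimates.
\end{proof}

We now average out the oscillations. The symbol of $L$ has eigenvalues $\sigma_0=0$ and $\sigma_\pm=\pm i\sqrt2|\xi|$, with orthogonal eigenprojectors $\pi_0$ and $\pi_\pm$. The range of $\pi_\pm$ is spanned by the unit vector $(\frac12,\pm\frac{\xi}{\sqrt2|\xi|},\frac12)$. Hence
$$\bar\cD:=\sum_i\pi_i\cD\pi_i=\pi_0\cD\pi_0-\beta\Delta(\Id-\pi_0).$$

\begin{lem}\label{l:av}
Let $U_0\in B^{n-1}$ and $F\in L^1_T(B^{n-1})$. Let $W$ and $\bar W$ be the solutions, with the same data $U_0^\ell$, of
$$\pa_tW+\eps^{-1}LW+\cD W=F^\ell,\qquad\pa_t\bar W+\eps^{-1}L\bar W+\bar\cD\bar W=\pi_0F^\ell.$$
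Then $\|W-\bar W\|_{E_T}\to0$ as $\eps\to0$.
\end{lem}

\begin{proof}
The maps $(U_0,F)\mapsto W$ and $(U_0,F)\mapsto\bar W$ are bounded into $E_T$, uniformly in $\eps$. By density we may thus assume that $U_0$ and $F$ have their spectrum in a fixed annulus, and that $F\in C^1_c((0,T);L^2)$. Then $\bar W$ is bounded in $(L^1\cap L^\infty)_T(L^2)$.

The multiplier $\Gamma:=\sum_{i\neq i'}(\sigma_{i'}-\sigma_i)^{-1}\pi_i\cD\pi_{i'}$ satisfies $[L,\Gamma]=\bar\cD-\cD$. Therefore
$$\tilde W:=\bar W+\eps\Gamma\bar W+\eps L^{-1}(\Id-\pi_0)F$$
solves the equation of $W$ up to an error $O(\eps)$ in $L^1_T(L^2)$. Proposition \ref{p:lin} gives $\|W-\tilde W\|_{E_T}=O(\eps)$, and clearly $\|\tilde W-\bar W\|_{E_T}=O(\eps)$.
\end{proof}

\subsection{A priori estimates around an approximate solution}

Let $[V]_\eps<\infty$, and let $W=W^\ell\in E_T$ satisfy $\pa_tW+\eps^{-1}LW+\cD W=F$ with $F\in L^1_T(B^{n-1})$. We introduce
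\begin{gather*}
g:=\|(W,V)\|_{B^n}+\eps\|V\|_{B^{n+1}},\qquad h:=\|W\|_{B^{n+1}}+\|(\pa_tV,0,0)\|_X,\\
K:=\int_0^T(g^2+h),\qquad\delta:=\eps\|(W,V)\|_{L^\infty_T(B^n)}+\eps\|V\|_{L^2_T(B^{n+1})},\\
\mathcal R:=N(W,V)-(\pa_tV,0,0)-F.
\end{gather*}

\begin{prop}\label{p:stab}
There are constants $c,C>0$, depending only on $d,\lambda,\mu,\kappa$, such that if
$$\mathfrak r:=C\ee^{CK}\bigl(\|U_0-W(0)\|_X+\|\mathcal R\|_{L^1_T(X)}+\delta\bigr)\leq c,$$
then \eqref{S} has a unique solution $U\in E_T$ with data $U_0$, and $\|U-W\|_{E_T}\leq\mathfrak r$.
\end{prop}

It matters for Section \ref{s:stat} that these constants do not involve the norm of $W$ in $B^{n-1}$.

\begin{proof}
Write $U=W+R$, with components $b=b_W+b_R$ and so on. From now on $x,y,z$ refer to $R$. We argue on an interval where $x+\delta\leq3c$. Then
$$\pa_tR+\eps^{-1}LR+\cD R+(\dv(ub_R),0,0)=\mathcal R+G,$$
with $G:=N(U,V)-N(W,V)+(\dv(ub_R),0,0)+M$. We claim that
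\begin{equation}\label{claim}
\|G\|_X\lesssim(g+z)z+(x+\delta)\bigl(y+h+(g+z)^2\bigr)+\eps g\|V\|_{B^{n+1}}.
\end{equation}
By \eqref{xyz} and the composition estimates of the Appendix,
\begin{equation}\label{basic}
\begin{gathered}
\|(a,b,u,e^\ell)\|_{B^n}\lesssim g+z,\qquad\|(\eps a,\eps b,k,\log\rho)\|_{B^n}\lesssim x+\delta,\\
\|u\|_{B^{n+1}}\lesssim y+h,\qquad\|\cV\|_{B^n}+\eps\|\cV\|_{B^{n+1}}\lesssim\delta g.
\end{gathered}
\end{equation}
Note also that $e^h=e_R^h$.

\subsubsection*{Bounding $G_1$}
We have $G_1=-\dv(u_R(b_W+V))+M_1$, and by \eqref{P1} and \eqref{P2},
$$\|(\dv(ff'),0,0)\|_X\lesssim\bigl(\|f\|_{B^n}+\eps\|f\|_{B^{n+1}}\bigr)\|f'\|_{B^n}+\eps\|f\|_{B^n}\|f'\|_{B^{n+1}}.$$
With $(f,f')=(b_W+V,u_R)$ this is at most $C(gz+\delta y)$, because $\eps\|b_W\|_{B^{n+1}}\lesssim g$. With $(f,f')=(\cV,u)$ it is at most $C\delta(g(g+z)+y+h)$. The term $(\ee^{\eps V}-1)\pa_tV$ contributes $C\delta h$.

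\subsubsection*{Bounding $G_2$}
We use
\begin{equation}\label{bil}
\|f\pa f'\|_{B^{n-1}}\lesssim\|f\|_{B^n}\|f'\|_{B^n}.
\end{equation}
Each term of $N_2(U,V)-N_2(W,V)$ has one factor from $R$. It is thus bounded by $(g+z)z$, except for $(b+V)\na e^h$, which is bounded by $\|b+V\|_{B^n}\,\eps y\lesssim(x+\delta)y$.

In $M_2$, the norm $\|\cV-ka\|_{B^n}$ is bounded both by $(x+\delta)(g+z)$ and by $(x+\delta)/\eps$. We use the first bound against $\na(b+e^\ell)$ and the second against $\na e^h$. The next two terms of $M_2$ are bounded by $(x+\delta)(g+z)^2$, and $k\cA u$ by $(x+\delta)(y+h)$.

\subsubsection*{Bounding $G_3$}
We use \eqref{Xe} with $\sigma=0$ or $\sigma=1$. The terms of $N_3(U,V)-N_3(W,V)$ are bounded by $(g+z)z$ thanks to \eqref{bil}, except for $\dv(ue^h)$. For that term,
$$\|(0,0,\dv(ue^h))\|_X\lesssim\eps^{-1}\|u\|_{B^n}\|e^h\|_{B^{n-1}}\lesssim(g+z)z.$$
The first two terms of $M_3$ are bounded by $(x+\delta)(g+z)^2$. For the third, we split one factor $u$ into $u_W+u_R$ and get the bound
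$$\eps\|\rho|u|^2u_W\|_{B^n}+\|\rho|u|^2u_R\|_{B^{n-1}}\lesssim(\delta+x)(g+z)^2.$$
The last term of $M_3$ is a combination of terms $\eps\pa(u\pa u)$, and so it is bounded by
$$\eps\|u_W\pa u_W\|_{B^n}+\|u\pa u-u_W\pa u_W\|_{B^{n-1}}\lesssim\delta h+(g+z)z.$$
There remains $\Delta(ke)$. Write $k=\eps(b_W+V)+\eps k'$, where $k'=b_R+\cV-ka$. Then
\begin{align*}
\|(0,0,\Delta(ke))\|_X&\lesssim\eps\|(b_W+V)e_W\|_{B^{n+1}}+\|k'e_W\|_{B^n}+\eps^{-1}\|ke_R\|_{B^n}\\
&\lesssim\bigl(\delta h+\eps g\|V\|_{B^{n+1}}\bigr)+g\bigl(z+(x+\delta)(g+z)\bigr)+\bigl((g+z)z+(x+\delta)y\bigr).
\end{align*}
This proves \eqref{claim}.

\subsubsection*{Closing the estimate}
We apply Proposition \ref{p:lin} with $w=u$. The two extra terms are bounded by $(g+z)z+(y+h)x$. Since $z^2=xy$ and $gz\leq cy+g^2x/c$, all the terms containing $y$ can be absorbed if $c$ is small. We obtain
$$\|R\|_{E_t}\lesssim x(0)+\|\mathcal R\|_{L^1_T(X)}+\delta(1+K)+\int_0^t(g^2+h)x.$$
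Gronwall's lemma gives $\|R\|_{E_t}\leq\mathfrak r\leq c$. Since $\delta\leq c$, the condition $x+\delta\leq3c$ propagates.

\subsubsection*{Construction of the solution}
We use Friedrichs' method, as in \cite[Chap.~10]{BCD}. For $A\geq1/\eps$, replace $N^\eps$ and $U_0$ by $(N^\eps)^{\leq A}$ and $U_0^{\leq A}$. This gives an ordinary differential equation in the space of those elements of $B^{n-1}$ whose spectrum lies in $\{|\xi|\leq A\}$. As $W$ and $F$ are unchanged by the truncation, the above estimate applies. So the approximate solutions exist on $[0,T)$ and satisfy the desired bound.

By interpolation, on bounded time intervals $u$ is bounded in $L^4(B^{n-1/2})\cap L^{4/3}(B^{n+1/2})$, and $e$ in $L^2(B^{n-1})\cap L^{4/3}(B^{n-1/2})$. Hence the time derivatives are equi-integrable with values in a local Sobolev space of negative order. Ascoli's theorem and interpolation then allow us to pass to the limit $A\to\infty$ in every term, along a subsequence. The bound is preserved by Fatou's lemma. Each block $U_j$ is continuous in time and $\|U\|_{\tilde L^\infty_T(X)}$ is finite, so $U$ is continuous with values in $X$. Uniqueness is Lemma \ref{l:uniq}.
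\end{proof}

\subsection{The proof of existence and convergence}

\subsubsection{The limit system}
By \eqref{bil} and Lemma \ref{l:heat}, Picard's scheme yields a unique local solution of \eqref{B} in $\tilde L^\infty(B^{n-1})\cap L^1(B^{n+1})$. It can be continued as long as this norm stays finite.

Let $d=2$. The terms containing $\na V$ cancel in the energy identity, and $\pa_tV\in L^1_T(L^2)$. Hence $\bU$ is bounded in $L^\infty(L^2)\cap L^2(\dot H^1)\subset L^4(\dot H^{1/2})$. The product maps $\dot H^{1/2}\times\dot H^{1/2}$ to $B^0$ (see \cite[Chap.~2]{BCD}). So for every $c>0$,
\begin{align*}
\|\pi_0N(\bU,V)\|_{B^0}&\lesssim\|\bU\|_{\dot H^{1/2}}\|\bU\|_{\dot H^{3/2}}+\|V\|_{B^1}\|\bU\|_{B^1}\\
&\leq c\|\bU\|_{B^2}+C_c\bigl(\|\bU\|^4_{\dot H^{1/2}}+\|V\|_{B^1}^2\bigr)\|\bU\|_{B^0}.
\end{align*}
Gronwall's lemma shows that the solution exists on $[0,T)$, with finite norm.

\subsubsection{Proof of Theorem \ref{th1}}
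The function $F:=N(\bU,V)-(\pa_tV,0,0)$ belongs to $L^1_T(B^{n-1})$. Let $W$ and $\bar W$ be given by Lemma \ref{l:av}. By \eqref{B} and \eqref{Z}, we have $\bar W=(\bU+Z^\eps)^\ell$. Therefore
\begin{equation}\label{W}
\|W-(\bU+Z^\eps)^\ell\|_{E_T}\to0,\qquad\|W-\bU-Z^\eps\|_{L^2_T(B^n)}\to0.
\end{equation}
Moreover $W$ is bounded in $E_T$, and $2^{j(n-1)}\|W_j\|_{L^\infty_TL^2}$ is dominated by a summable sequence that does not depend on $\eps$. By dominated convergence, $\eps\|W\|_{L^\infty_T(B^n)}\to0$. Likewise $\eps\|F^\ell\|_{L^1_T(B^n)}\to0$ and $\|F^h\|_{L^1_T(B^{n-1})}\to0$.

We apply Proposition \ref{p:stab} with this $W$, the source $F^\ell$ and the potential $V^\eps$. Then $K$ is bounded and $\delta\lesssim\dd_\eps+o(1)$. Replacing $V^\eps$ by $V$ changes $\mathcal R$ by $O(\dd_\eps)$ in $L^1_T(X)$. Also,
$$\eps\|N_1(W,V)\|_{L^1_T(B^n)}+\eps\|\pa_tV\|_{L^1_T(B^n)}\to0.$$
So \eqref{conv} follows from \eqref{W} once we know that
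$$N(W,V)-N(\bU,V)\to0\quad\hbox{in }L^1_T(B^{n-1}).$$

By \eqref{W} and \eqref{bil}, it suffices to show that $Z^\eps\pa Y$ and $Y\pa Z^\eps$ tend to $0$ in that space, for $Y\in\{\bU,V,Z^\eps\}$. The map $U_0\mapsto Z^\eps$ is uniformly bounded from $B^{n-1}$ to $L^2(B^n)$. By \eqref{bil} and density, we may thus assume that $\hat U_0\in C_c^\infty(\R^d\setminus\{0\})$, and that $Y$ is bounded in $L^2_T(L^2)$ with spectrum in a fixed annulus. The products then have their spectrum in a fixed ball. Bernstein's inequality bounds them by
$$\|Z^\eps\pa Y\|_{L^1_T(L^{4/3})}+\|Y\pa Z^\eps\|_{L^1_T(L^{4/3})}\lesssim\|Z^\eps\|_{L^2(L^4)}\|Y\|_{L^2_T(L^2)}.$$
The dispersive estimate for the wave equation gives $\|Z^\eps(t)\|_{L^4}\lesssim\ee^{-ct}(1+t/\eps)^{-(d-1)/4}$. So the right-hand side tends to $0$, and Theorem \ref{th1} is proved.\qed

\subsubsection{Proof of Remark \ref{r:fixed}}
We have $\|U_0^h\|_X\to0$ and
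\begin{equation}\label{e0}
e_0^\eps-\theta_0=\eps a_0\theta_0+\tfrac\eps2\rho_0|u_0|^2.
\end{equation}
The first term is $O(\eps)$ in $B^{n-1}$. By \eqref{Xe} and \eqref{P1},
$$\|(0,0,\eps\rho_0\,u\cdot u')\|_X\lesssim\eps^\sigma\|u\|_{B^{n-1}}\|u'\|_{B^{n-1+\sigma}}$$
for $0<\sigma<1$, and also for $\sigma=0$ if $d\geq3$. This settles the case $d=2$ directly, and the case $d\geq3$ by density.\qed

\subsection{The rate of convergence}

We prove Theorem \ref{th2}. Until Step 3 we drop the exponent $\eps$ on $U^\eps$ and $V^\eps$, and all time norms are taken over $(0,T)$. We call a term \emph{negligible} if it has the form $\eps(G+\pa_tf)$, where
$$G\hbox{ is bounded in }L^1(B^{n-2}_r)\quad\hbox{and}\quad f\hbox{ is bounded in }\tilde L^\infty(B^{n-2}_r)\cap L^2(B^{n-1}).$$
The product laws \eqref{P3} are used without further mention.

\subsubsection*{Step 1: The equation for the low frequencies}
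Since $\pa_tV$ is bounded in $L^1(B^{n-1})$, the potential is bounded in $\tilde L^\infty(B^{n-1}_r)$. By Theorem \ref{th1} and \eqref{xyz}, the following quantities are bounded:
\begin{itemize}
\item $(a,b,u,e^\ell,V)$ in $L^2(B^n)$, and $(b,u,e^\ell)$ in $\tilde L^\infty(B^{n-1})$;
\item $(b^\ell,u,e^\ell)$ in $L^1(B^{n+1})$;
\item $(a,\cV,ka)$ and $\eps^{-1}(k,\log\rho,\ee^{\eps V}-1)$ in $L^\infty(B^{n-1}_r)$;
\item $\eps^{-1}(\cV,ka)$ in $L^2(B^{n-1}_r)$;
\item $\eps^{-1}U^h$ in $L^2(B^{n-1})$, and $\eps^{-1}e^h$ in $L^1(B^n)$.
\end{itemize}

It follows that every term in \eqref{M} is $O(\eps)$ in $L^1(B^{n-2}_r)$. Indeed, $(\cV-ka)\na(b+e^\ell)$ is a product in $L^2(B^{n-1}_r)\times L^2(B^{n-1})$. The terms $(\ee^{\eps V}-1)\pa_tV$, $(\cV-ka)\na e^h$, $k(b\na V)$, $k\cA u$ and $\eps a(u\cdot\na V)$ are products in $L^\infty(B^{n-1}_r)\times L^1(B^{n-1})$. The term $|u|^2\na\log\rho$ is a product in $L^1(B^n)\times L^\infty(B^{n-2}_r)$. Finally $\cV u$, $\eps\rho|u|^2u$ and $\eps u\pa u$ are $O(\eps)$ in $L^1(B^{n-1}_r)$, and
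$$\|ke\|_{B^n}\lesssim\eps\|a\|_{B^n}\|e^\ell\|_{B^n}+\|e^h\|_{B^n}.$$

No term of $N$ contains $e$ twice. So $N(U,V)-N(U^\ell,V)$ is a sum of terms $f\pa f'$ and $f'\pa f$, where $f$ is a component of $U^h$ and $f'$ is bounded in $L^2(B^n)$. These are also $O(\eps)$ in $L^1(B^{n-2}_r)$. Consequently,
\begin{equation}\label{low}
\pa_tU^\ell+\eps^{-1}LU^\ell+\cD U^\ell=\bigl(N(U^\ell,V)-(\pa_tV,0,0)+\eps G_0\bigr)^\ell,
\end{equation}
with $G_0$ bounded in $L^1(B^{n-2}_r)$.

Let $S:=\pi_0U^\ell$ and $\Phi:=(\Id-\pi_0)U^\ell$. Since $\eps\|G_0^\ell\|_{B^{n-1}}\lesssim\|G_0\|_{B^{n-2}_\infty}$, we deduce from \eqref{low} that
\begin{equation}\label{fast}
\pa_tS\quad\hbox{and}\quad J:=\pa_t\Phi+\eps^{-1}L\Phi\quad\hbox{are bounded in }L^1(B^{n-1}).
\end{equation}
For the exponents of the statement, the Strichartz inequality \cite[Prop.~10.30]{BCD} bounds the norm in \eqref{acoustic} by $C\eps^{1/m}(\|\Phi(0)\|_{B^{n-1}}+\|J\|_{L^1(B^{n-1})})$. This proves \eqref{acoustic}.

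\subsubsection*{Step 2: The acoustic modes have a negligible effect on $S$}
On the range of $\Id-\pi_0$, the operator $L^{-1}$ is a homogeneous multiplier of degree $-1$. By \eqref{fast},
$$\Phi=\eps(J'-\pa_t\Psi),\qquad\Psi:=L^{-1}\Phi,\quad J':=L^{-1}J.$$
Here $\Psi$ is bounded in $\tilde L^\infty(B^n)\cap L^2(B^{n+1})$, and $J'$ in $L^1(B^n)$. It is then clear that $\cD\Phi$ is negligible.

Let $Y$ be $V$ or a component of $S$. It is bounded in $\tilde L^\infty(B^{n-1}_r)\cap L^2(B^n)$, and $\pa_tY$ is bounded in $L^1(B^{n-1})$. The identities
\begin{align*}
\Phi\,\pa Y&=\eps\bigl(J'\pa Y+\Psi\,\pa\pa_tY-\pa_t(\Psi\,\pa Y)\bigr),\\
Y\pa\Phi&=\eps\bigl(Y\pa J'+\pa_tY\,\pa\Psi-\pa_t(Y\pa\Psi)\bigr)
\end{align*}
show that all the mixed terms are negligible.

There remains $\pi_0N(\Phi,0)$. Write $\Phi=(q/\sqrt2,\zeta,q/\sqrt2)$, where $\zeta$ is a gradient. Then
$$N_2(\Phi,0)=-\zeta\cdot\na\zeta+q\na q+\tfrac12\na|\zeta|^2$$
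is a gradient, which $\cP$ annihilates. Moreover $(N_3-N_1)(\Phi,0)=-\sqrt2\dv(q\zeta)$, and
$$\sqrt2\dv(q\zeta)=L\Phi\cdot\Phi=\eps\bigl(J\cdot\Phi-\tfrac12\pa_t|\Phi|^2\bigr)$$
is negligible. Applying $\pi_0$ to \eqref{low}, we conclude that
\begin{equation}\label{slow}
\pa_tS+\pi_0\cD S=\pi_0\bigl(N(S,V)-(\pa_tV,0,0)+\eps(G+\pa_tf)\bigr)^\ell,
\end{equation}
where the last term is negligible.

\subsubsection*{Step 3: Comparison with the limit system}
In both cases of the statement, summing over the low frequencies gives
$$\eps\|f^\ell\|_{B^{n-1-\alpha}}\lesssim\eps^\alpha\|f\|_{B^{n-2}_r},\qquad\eps\|f^\ell\|_{B^{n-\alpha}}\lesssim\eps^\alpha\|f\|_{B^{n-1}},$$
and the same holds for the tilde norms. Furthermore, $\bU^h$ and $\cP u^h$ are $O(\eps^\alpha)$ in the norm of \eqref{rate}. As $\alpha<d-1$, \eqref{P1} yields
$$\|f\pa f'\|_{B^{n-1-\alpha}}+\|f'\pa f\|_{B^{n-1-\alpha}}\lesssim\|f\|_{B^{n-\alpha}}\|f'\|_{B^n}.$$

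Let $\delta S:=S-\bU^\ell$. It belongs to $L^2_t(B^{n-1}\cap B^n)\subset L^2_t(B^{n-\alpha})$ for finite $t$. We subtract the equation of $\bU^\ell$ from \eqref{slow} and apply Lemma \ref{l:heat}. This gives
$$\|\delta S\|_{L^\infty_t(B^{n-1-\alpha})\cap L^2_t(B^{n-\alpha})}\leq C(\eps^\alpha+I_\eps)+C\int_0^t\|(S,\bU,V^\eps)\|_{B^n}\|\delta S\|_{B^{n-\alpha}}.$$
Split $(0,T)$ into intervals on each of which $C\|(S,\bU,V^\eps)\|_{L^2(B^n)}\leq1/2$. Their number is bounded independently of $\eps$, so induction on the intervals gives \eqref{rate}.\qed

\subsubsection*{Proof of Remark \ref{r:sharp}}
The right-hand side of \eqref{e0} is $O(\eps)$ in $B^{n-2}_r$, whence $I_\eps\lesssim\eps^\alpha$. If $r=1$, then $U^h$ and $e-\theta=ke+\eps|u|^2/2$ are $O(\eps)$ in $L^\infty(B^{n-2})\cap L^2(B^{n-1})$. This follows from the bounds of Step 1 and from $\|U^h\|_{B^{n-2}}\lesssim\eps\|U\|_X$.

For optimality, take $d\geq3$, $V=0$ and $U_0=(0,\sigma\na\phi,0)$, where $\phi\neq0$ is a Schwartz function and $\sigma>0$ is small. Then $\bU=0$, and $\|U\|_{E_\infty}\lesssim\sigma$ for small $\eps$. The above proof gives $\|S\|_{L^2(B^{n-1})}\lesssim\eps\sigma$. The only contribution to \eqref{slow} that is linear in $U$ comes from $\cD\Phi$. It is the term $\frac\kappa2\Delta q$ in the equation of $(\Theta^\eps)^\ell$. All the other contributions, and the initial value of $S$, are $O(\eps\sigma^2)$ in the norms used in Step 3. By \eqref{low},
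$$\sqrt2\,\Delta q=\eps\bigl(\nu\Delta\dv\zeta-\pa_t\dv\zeta+O(\sigma^2)\bigr),$$
where the remainder is measured in $L^1(B^{n-2})$. Since $\zeta\rightharpoonup0$ by \eqref{acoustic}, Duhamel's formula shows that every weak limit point of $\eps^{-1}(\Theta^\eps)^\ell$ is equal to
$$\frac{\kappa\sigma}{2\sqrt2}\,\ee^{\kappa t\Delta/2}\Delta\phi+O(\sigma^2)\qquad\hbox{in }L^2(B^{n-1}).$$
This is not $0$ if $\sigma$ is small. So the left-hand side of \eqref{rate} is bounded from below by a positive multiple of $\eps$.\qed

\section{The case of a stationary potential}\label{s:stat}

In this section the assumptions are those of Theorem \ref{th3}.

\subsection{Decay for the limit system}

\begin{lem}\label{l:decay}
We have $\bU\in C(\R^+;L^2)$, and $\|\bU(t)\|_{H^1}\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
If $d=2$ then $B^0\subset L^2$. If $d=3$ then $\bU\in L^2_{loc}(\dot H^1\cap L^\infty)$ and $\na V\in L^3$, so that $\pi_0N(\bU,V)\in L^1_{loc}(L^2)$. In both cases $\bU\in C(\R^+;L^2)$ and the energy identity holds. The terms with $\na V$ cancel in it. Thus $\bU$ is bounded in $L^2$, and $y:=\|\na\bU\|^2$ is integrable on $\R^+$.

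Next we test \eqref{B} against $-\Delta\bU$. We use $\|f\|_{L^4}\lesssim\|f\|^{1-d/4}\|\na f\|^{d/4}$ and $\na V\in L^4$, and find that $y'\leq C$ whenever $y\leq1$. As $y$ is integrable, this forces $y(t)\to0$. In particular $\|\bU\|_{L^4}^4\lesssim y$ for large $t$.

For the decay in $L^2$, we adapt a duality argument of Masuda \cite{Ma}. On $\pi_0L^2$, consider the operator
$$\mathbb B(\Theta,v):=\Bigl(-\frac\kappa2\Delta\Theta-\frac{v\cdot\na V}{\sqrt2},\ -\mu\Delta v+\frac{\cP(\Theta\na V)}{\sqrt2}\Bigr).$$
Its zero order part is bounded and skew-adjoint. Hence $\mathbb B$ and $\mathbb B^*$ are injective and generate contraction semigroups, and both satisfy
$$\int_0^\infty\|\na\ee^{-t\mathbb B}f\|^2\,dt+\int_0^\infty\|\na\ee^{-t\mathbb B^*}f\|^2\,dt\lesssim\|f\|^2.$$
Let $f=\mathbb Bg$, and let $f(t)$, $g(t)$ be the corresponding orbits. Then
$$\|f(t)\|^2=(\mathbb Bg(t)\,|\,f(t))\lesssim\|\na g(t)\|\,\|\na f(t)\|+\|g(t)\|_{L^4}\|f(t)\|.$$
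The right-hand side tends to $0$ along a sequence of times, and the left-hand side is nonincreasing. So $f(t)\to0$. Since $\mathbb B$ has dense range, $\ee^{-t\mathbb B}\to0$ strongly.

Finally, the convection terms are $\dv(v\otimes\bU)$. Duhamel's formula and duality give
$$\|\bU(t)\|\leq\|\ee^{-(t-s)\mathbb B}\bU(s)\|+C\Bigl(\int_s^\infty\|\bU\|_{L^4}^4\Bigr)^{1/2}.$$
We let $t\to\infty$, and then $s\to\infty$.
\end{proof}

\subsection{Entropy and global existence for small perturbations}

We mollify $(b_0,u_0,\theta_0,V)$ at scale $\iota>0$ with a nonnegative kernel, and we work with the corresponding solutions until the last step. All constants are independent of $\eps$ and $\iota$. The symbol $o(1)$ refers to the limit $(\eps,\iota)\to0$. The reference objects $U_0$, $\bU$ and $Z^\eps$ are not mollified. The proof of Remark \ref{r:fixed} shows that $\dd_\eps=o(1)$ on any bounded time interval.

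By Lemma \ref{l:smooth}, the solutions given by Proposition \ref{p:stab} are now classical. They satisfy $\rho,\ee^{\eps V}\in[1/2,2]$. Each term of $N^\eps$ contains either a derivative of $U$ or a product of $U$ with a derivative of $V$. So $N^\eps\in L^\infty_{loc}(L^2)$, and $U$ remains in $H^3$. For small $\eps$ we have $\cT\geq1/2$ initially. Since $\tau:\na u\geq0$, the maximum principle keeps $\cT$ positive.

The relative entropy is
$$H:=\int\Bigl(\frac12\rho|u|^2+\frac1{\eps^2}\,\rho(\cT-1-\log\cT)+\frac1{\eps^2}\bigl(\rho\log(\rho\ee^{-\eps V})-\rho+\ee^{\eps V}\bigr)\Bigr)dx.$$
Multiply the three equations of \eqref{NSF} by $\eps^{-2}\log(\rho\ee^{-\eps V})$, $u$ and $\eps^{-2}(1-1/\cT)$ respectively. As $V$ does not depend on time, this gives
\begin{equation}\label{H}
\frac{dH}{dt}+\int\Bigl(\frac{\tau:\na u}{\cT}+\kappa\frac{|\na\theta|^2}{\cT^2}\Bigr)dx=0.
\end{equation}
At any time when $\cT\geq1/2$, we have $H\lesssim\|(b,u,\theta)\|^2$. In particular $H(0)$ is bounded.

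Conversely, $\eps^{-2}(\cT-1-\log\cT)\gtrsim\min(\theta^2,|\theta|/\eps)$. Hence $\|(b,u)\|\lesssim H^{1/2}$. Also, each of $\theta$ and $e$ is the sum of a function with $L^2$ norm $O(H^{1/2})$ and a function with $L^1$ norm $O(\eps H)$. Therefore
\begin{equation}\label{Hlow}
\|U^{\leq A}\|\lesssim H^{1/2}+\eps A^nH\qquad\hbox{for all }A>0.
\end{equation}

\begin{prop}\label{p:global}
There are $\eta_0,C>0$, depending on $V$, with the following property. For each $\eta\in(0,\eta_0]$ there are $H_\eta,\eps_\eta>0$ such that if $\eps\leq\eps_\eta$ and, at some time $t_0$,
$$\tn{U(t_0)}\leq\eta\quad\hbox{and}\quad H(t_0)\leq H_\eta,$$
then the solution is global and $\sup_{t\geq t_0}\tn{U(t)}\leq C\eta$.
\end{prop}

\begin{proof}
We apply Proposition \ref{p:stab} on $[t_0,t_0+1]$, with $F=0$ and $W(t_0)=U(t_0)^{\leq1}$. The linear flow is a contraction of $L^2$ and preserves the spectrum. So $W^{>1}=0$ and $\|W\|_{B^n\cap B^{n+1}}\lesssim\eta$. With constants depending on $V$, we thus have $K\lesssim1$, $\delta\lesssim\eps$ and $\|\mathcal R\|_X\lesssim\eta$. If $\eps\leq\eta\leq\eta_0$, the solution exists on that interval and
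\begin{equation}\label{window}
\sup_{[t_0,t_0+1]}\|U^{>1}\|_X+\int_{t_0}^{t_0+1}\|U^{>1}\|_D\lesssim\|U-W\|_{E}\leq C_1\eta,
\end{equation}
where $E$ denotes the solution norm on $[t_0,t_0+1]$.

Choose $t_1\in[t_0+\frac12,t_0+1]$ such that $\|U^{>1}(t_1)\|_D\lesssim C_1\eta$. For $1\leq A\leq1/\eps$, the definitions give $\|U^{>A}\|_X\lesssim A^{-2}\|U^{>A}\|_D$. By \eqref{H} and \eqref{Hlow},
$$\tn{U(t_1)}\leq CC_1A^{-2}\eta+C_A\bigl(H_\eta^{1/2}+H_\eta\bigr).$$
Fix $A$ so that $CC_1A^{-2}\leq1/2$. Then fix $H_\eta$ so that the last term is at most $\eta/2$, and set $\eps_\eta=\min(\eta,1/A)$. The assumptions now hold at time $t_1\geq t_0+1/2$, so the argument can be repeated indefinitely. The bound on $\tn{U(t)}$ follows from \eqref{window} and \eqref{Hlow}.
\end{proof}

\subsection{The proof of convergence}

Let $\delta U:=U-(\bU+Z^\eps)^\ell$.

\subsubsection*{Step 1: Bounded time intervals}
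Fix $T<\infty$. Theorem \ref{th1} gives $\|\delta U\|_{E_T}=o(1)$. We claim that
\begin{equation}\label{finite}
\sup_{[0,T]}\tn{\delta U}=o(1).
\end{equation}
We must rule out that energy concentrates at frequency $0$. Set $m=\rho u$ and $U'=(b,m,e)$. By \eqref{balance},
$$\pa_tU'+\frac1\eps LU'=\begin{pmatrix}0\\ \cA u-\dv(m\otimes u)+\frac12\na(m\cdot u)+b\na V\\ \kappa\Delta\theta-\dv\bigl(2eu-\frac\eps2(m\cdot u)u-\eps\tau u\bigr)+m\cdot\na V\end{pmatrix}\cdotp$$
By \eqref{H}, $(b,u)$ is bounded in $L^\infty(L^2)$ and $\theta$ in $L^\infty(L^1+L^2)$. By the bound in $E_T$, $(e,|u|^2,\na u)$ is bounded in $L^1_T(L^\infty)$. So all the quantities that are differentiated on the right-hand side are bounded in $L^1_T(L^1+L^2)$. Since $\na V\in L^d$, the other two terms are bounded in $L^\infty(L^p)$, with $\frac1p=\frac12+\frac1d$.

As $L$ is skew-adjoint, Bernstein's inequality yields
$$\sup_{[0,T]}\|U'^{\leq r}\|\leq\|U'(0)^{\leq r}\|+C_Tr\qquad\hbox{for }0<r\leq1.$$
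Now $U'(0)\to U_0$ in $L^1+L^2$, and $m-u=\eps au=o(1)$ in $L^\infty_T(L^2)$. Hence
$$\sup_{[0,T]}\tn{\delta U}\lesssim C_r\|\delta U\|_{E_T}+\|U_0^{\leq r}\|+\sup_{[0,T]}\|\bU^{\leq r}\|+C_Tr+o(1).$$
Since $\bU([0,T])$ is compact in $L^2$, letting $(\eps,\iota)\to0$ and then $r\to0$ proves \eqref{finite}.

\subsubsection*{Step 2: Large times}
Fix $\eta\in(0,\eta_0]$, and let $\eta':=c\min(\eta,H_\eta^{1/2})$ with $c$ small. The norm $\|Z^\eps(t)\|_{H^1}$ does not depend on $\eps$ and tends to $0$ as $t\to\infty$. By Lemma \ref{l:decay}, there is $T$ such that, for all $t\geq T$ and all $\eps$,
\begin{equation}\label{tail}
\tn{(\bU+Z^\eps)^\ell(t)}\lesssim\|(\bU+Z^\eps)(t)\|_{H^1}\leq\eta'.
\end{equation}
We apply Step 1 on $[0,T+1]$ and choose $t_0\in[T,T+1]$ such that $\|\delta U(t_0)\|_D=o(1)$. Since $\|\delta U^{>1}\|_{B^n}\lesssim\|\delta U\|_D$, it follows from \eqref{finite} that $\delta U(t_0)=o(1)$ in $L^2\cap L^\infty$. Moreover $\|f^\ell\|_{L^\infty}\lesssim\eps^{-1/2}\|f\|_{H^1}$. Therefore
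$$\tn{U(t_0)}+\|U(t_0)\|\lesssim\eta'+o(1),\qquad\eps\|U(t_0)\|_{L^\infty}=o(1).$$
As $\theta=e/\rho-\eps|u|^2/2$, we infer that $\cT(t_0)\geq1/2$ and $H(t_0)\lesssim\eta'^2+o(1)$.

So Proposition \ref{p:global} applies if $\eps$ and $\iota$ are small enough. Together with \eqref{finite} and \eqref{tail}, it shows that the solution is global and that
\begin{equation}\label{final}
\sup_{t\geq0}\tn{\delta U(t)}\leq C\eta.
\end{equation}

\subsubsection*{Step 3: Removing the mollification}
Fix such an $\eps$. On each of the intervals used in the proof of Proposition \ref{p:global}, we have $\|W\|_E\lesssim\|U(t_0)\|_X$ and $\|U-W\|_E\leq C_1\eta$. Hence for every finite $T'$, the solutions are bounded in $E_{T'}$ uniformly in $\iota$, and $\eps a$ stays small in $B^n$. We let $\iota\to0$ by the compactness argument of Proposition \ref{p:stab}. The limit is a global solution with the original data and potential. It is unique by Lemma \ref{l:uniq}, and it satisfies \eqref{final} by lower semicontinuity. As $\eta$ is arbitrary, Theorem \ref{th3} is proved.\qed

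\section{Appendix}

We first list the estimates in Besov spaces that have been used. They are standard consequences of Bony's decomposition (see \cite[Chap.~2]{BCD}). We have
\begin{align}
\label{P1}\|fg\|_{B^{s+s'-n}}&\lesssim\|f\|_{B^s}\|g\|_{B^{s'}}&&\hbox{if }s,s'\leq n\hbox{ and }s+s'>0,\\
\label{P2}\|fg\|_{B^s}&\lesssim\|f\|_{L^\infty}\|g\|_{B^s}+\|g\|_{L^\infty}\|f\|_{B^s}&&\hbox{if }s>0,\\
\label{P2b}\|fg\|_{B^s}&\lesssim\|f\|_{L^\infty}\|g\|_{B^s}+\|g\|_{\dot B^{-1}_{\infty,\infty}}\|f\|_{B^{s+1}}&&\hbox{if }s>0.
\end{align}
If $r=\infty$, or if $r=1$ and $d\geq3$, the product maps
\begin{equation}\label{P3}
B^{n-1}_r\times B^{n-1}\to B^{n-2}_r,\qquad B^n\times B^{n-2}_r\to B^{n-2}_r,\qquad B^n\times B^{n-1}_r\to B^{n-1}_r.
\end{equation}
The same laws hold for the $\tilde L^\infty$ norms. If $\phi$ is smooth with $\phi(0)=0$, and $f$ takes its values in a compact subset of the domain of $\phi$, then $\|\phi(f)\|_{B^s}\lesssim\|f\|_{B^s}$ for $s>0$. Finally, $C_j=\dot\Delta_j\dv(wb)-w\cdot\na b_j$ satisfies, for $s>0$,
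\begin{equation}\label{com}
\sum_j2^{js}\|C_j\|\lesssim\|\na w\|_{L^\infty}\|b\|_{B^s}+\|b\|_{L^\infty}\|w\|_{B^{s+1}}.
\end{equation}

\begin{lem}\label{l:heat}
Let $\pa_tw-\Delta w=G+\pa_tf$. Then
$$\|w\|_{\tilde L^\infty(B^s)}+\|w\|_{L^2(B^{s+1})}\lesssim\|w(0)\|_{B^s}+\|G\|_{L^1(B^s)}+\|f\|_{\tilde L^\infty(B^s)}+\|f\|_{L^2(B^{s+1})}.$$
If $f=0$, the norm of $w$ in $L^1(B^{s+2})$ may be added to the left-hand side.
\end{lem}

\begin{proof}
The case $f=0$ is classical. In general, $w-f$ solves the heat equation with source $G+\Delta f$. The contribution of $\Delta f$ to the block $j$ is bounded by $\phi_j*\|f_j\|$, where $\phi_j(t)=C4^j\ee^{-c4^jt}1_{t>0}$. This gives the bound in $\tilde L^\infty$. For the bound in $L^2$, test against a nonnegative $\psi\in L^2(\R)$. Then $\sup_j\phi_j(-\,\cdot)*\psi$ is dominated by the Hardy-Littlewood maximal function of $\psi$, which is bounded in $L^2$.
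\end{proof}

The next proof adapts the Lagrangian argument of \cite{CD} to our spaces and to the presence of a potential.

\begin{lem}\label{l:uniq}
Let $[V]_\eps<\infty$. Two solutions of \eqref{S} in $E_T$ with the same data coincide, provided that one of them has $\eps a$ small enough in $L^\infty_T(B^n)$.
\end{lem}

\begin{proof}
Take $\eps=1$. By a continuity argument, it suffices to prove uniqueness on a short interval $[0,t]$. Below, $o(1)$ refers to $t\to0$.

Let $\psi$ be the flow of $u$. Since $u\in L^1(B^{n+1})$, we have $D\psi-\Id=o(1)$ in $L^\infty_t(B^n)$. Composition with such maps is bounded on $B^{n-1}$ and $B^n$ (see the appendix of \cite{D3}). Set $\mathsf A=(D\psi)^{-1}$ and $\mathsf J=\det D\psi$. Denote composition with $\psi$ by a bar, and let
$$\mathsf e:=\mathsf J\bar e=\rho_0\bigl(\bar\theta+\tfrac12|\bar u|^2\bigr).$$
We have $\mathsf J\bar\rho=\rho_0$. With $\bar P=\rho_0\mathsf J^{-1}(1+\bar\theta)$, the equations become
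\begin{align*}
\rho_0\pa_t\bar u&=\dv\bigl(\mathsf J(\bar\tau-\bar P\Id)\,{}^t\mathsf A\bigr)+\rho_0(\na V)\circ\psi,\\
\pa_t\mathsf e&=\dv\bigl(\mathsf J\mathsf A(\kappa\,{}^t\mathsf A\na\bar\theta+\bar\tau\bar u-\bar P\bar u)\bigr)+\rho_0\bar u\cdot(\na V)\circ\psi,
\end{align*}
where $\bar\tau$ is linear in $D\bar u\,\mathsf A$. Let $\delta$ denote the difference between the two solutions, and put
$$p:=\|\delta\bar u\|_{L^\infty_t(B^{n-1})\cap L^1_t(B^{n+1})},\qquad p':=\|\delta\mathsf e\|_{L^2_t(B^{n-1})\cap L^1_t(B^n)}.$$
Both are finite. For each solution, the norms of $\bar u$ in $L^2_t(B^n)\cap L^1_t(B^{n+1})$ and of $\bar\theta$ in $L^2_t(B^{n-1})\cap L^1_t(B^n)$ are $o(1)$. Moreover,
$$\|(\delta\mathsf A,\delta\mathsf J)\|_{L^\infty_t(B^n)}\lesssim p,\qquad\|\delta\bar\theta-\rho_0^{-1}\delta\mathsf e\|_{L^2_t(B^{n-1})\cap L^1_t(B^n)}=o(1)p.$$
The mean value formula gives
$$\|\delta(\na V\circ\psi)\|_{L^1_t(B^{n-1})}\lesssim\|V\|_{L^1_t(B^{n+1})}\|\delta\psi\|_{L^\infty_t(B^n)}=o(1)p.$$

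Let $c_0:=\|a_0\|_{B^n}$. Dividing the first equation by $\rho_0$ and using \eqref{P1}, we find
$$\|(\pa_t-\cA)\delta\bar u\|_{L^1_t(B^{n-1})}\lesssim(c_0+o(1))p+p'.$$
Likewise $(\pa_t-\kappa\Delta)\delta\mathsf e=\dv f+f'$, where
$$\|f\|_{L^1_t(B^{n-1})}\lesssim c_0p'+o(1)(p+p'),\qquad\|f'\|_{L^1_t(B^{n-1})}=o(1)p.$$
Here $c_0p'$ comes from $\kappa\na((\rho_0^{-1}-1)\delta\mathsf e)$. The term $\rho_0\delta\bar u$ coming from $\bar P\bar u$ is $O(tp)$, and every other term contains one of the $o(1)$ factors listed above.

We apply Lemma \ref{l:heat} with $s=n-2$ for $\dv f$, and with $s=n-1$ for $\delta\bar u$ and $f'$. This gives
$$p\lesssim(c_0+o(1))p+p',\qquad p'\lesssim(c_0+o(1))p'+o(1)p.$$
Hence $p=p'=0$ if $c_0$ and $t$ are small.
\end{proof}

\begin{lem}\label{l:smooth}
Let $s=n+4$. In Proposition \ref{p:stab}, assume that $T<\infty$, that $V\in B^n\cap B^{s+2}$ is independent of time, and that $U_0\in B^{s+1}\times B^s\times B^{s-1}$. If the constant $c$ has been chosen small enough, then $U$ is bounded in this last space on $[0,T]$.
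\end{lem}

\begin{proof}
Take $\eps=1$. We estimate the Friedrichs approximations, for which
$$x_s:=1+\|b\|_{B^{s+1}}+\|u\|_{B^s}+\|e\|_{B^{s-1}},\qquad y_s:=\|(b,e)\|_{B^{s+1}}+\|u\|_{B^{s+2}}$$
are finite. The blocks with $j<j_0$ are controlled by the norm in $E_T$. For $j\geq j_0$, we sum the estimates from the proof of Proposition \ref{p:lin} with weight $2^{js}$ and $w=u$. By \eqref{Sj}, we have to bound $\dv((V+\cV)u)$ in $B^{s+1}$, $ub$ and $N_2^\eps$ in $B^s$, $N_3^\eps$ in $B^{s-1}$, and the commutator.

We use \eqref{com} for the commutator. We use \eqref{P2b} for the pairs
$$(f,g)=(k,\na(b+e)),\quad(k,\cA u),\quad(u,\na u),\quad(|u|^2,\na\log\rho),\quad(a,|u|^2u),$$
noting that $\||u|^2u\|_{\dot B^{-1}_{\infty,\infty}}\lesssim\|u\|_{B^{n-1}}\|u\|_{B^n}^2$. We use \eqref{P2} for all the other products. The top order norms $\|u\|_{B^{s+2}}$ and $\|e\|_{B^{s+1}}$ arise only from the commutator and from $\dv((V+\cV)u)$, $k\na e$, $k\cA u$ and $\Delta(ke)$. Each time they come with the small factor $\|(b,V)\|_{L^\infty}$. In addition, $\|u\|_{B^{s+1}}+\|e\|_{B^s}\lesssim\sqrt{x_sy_s}$. Altogether,
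$$x_s(t)+\int_0^ty_s\leq C'+\int_0^t\Bigl(C\|(b,V)\|_{L^\infty}y_s+C'\phi\,x_s+C'(1+\|u\|_{B^n})\sqrt{x_sy_s}\Bigr).$$
Here $\phi:=1+\|(e,\na u)\|_{B^n}+\|u\|_{B^n}^2$ is bounded in $L^1(0,T)$. The constant $C'$ depends on the data, on $V$, on $T$ and on the bound in $E_T$, whereas $C$ depends only on $d,\lambda,\mu,\kappa$. Young's inequality and Gronwall's lemma complete the proof.
\end{proof}

\end{document}
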